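\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\LNDP}{\ensuremath{\mathrm{LNDP}^\star}}
\newcommand{\Dblur}{\widetilde D_{G,s}}
\newcommand{\Dcomp}{\widehat D_{G,s}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Local Node Differential Privacy by Dealing Cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
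Raskhodnikova, Smith, Wagaman, and Zavyalov showed that any workload of linear
queries about a graph's \emph{blurry degree distribution} can be answered under
local node differential privacy, with error governed by the workload's
factorization norm. We give a simpler proof. Let every node deal its edges, like
cards, onto $s$ piles. The blurry degree distribution is then the ordinary
histogram of the pile sizes, and the sensitivity analysis reduces to the fact
that one more card changes one pile.

The proof is self-contained and gives explicit constants. It covers approximate
factorizations and all values of the privacy parameters. For large $\eps$, our
bound has a term that the original statement omits, and we show that this term
cannot be dropped.
\end{abstract}

\section{Introduction}

In a social or contact network, each participant knows their own connections and
may trust nobody else with them. Differential privacy \cite{DMNS06} offers a way
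to study such a network. Its \emph{node} variant protects all of a participant's
connections at once, and its \emph{local} model \cite{KLNRS11} has participants
add the noise themselves. Raskhodnikova, Smith, Wagaman, and Zavyalov
\cite{RSWZ26} were the first to combine the two.

\paragraph{Local node differential privacy (\LNDP) model}
Each of $n$ nodes sends a server one randomized message, computed from its list
of neighbors. Taken together, the messages must hide any change to the edges at a
single node. The difficulty is that such a change can alter the input of every
node.

\paragraph{Problem formulation}
The server wants answers to $k$ linear queries about the degree distribution
$D_G$ of the graph $G$. Following \cite{RSWZ26}, it settles for answers about the
blurry degree distribution $\Dblur$, in which each degree is rounded, randomly
and without bias, to an adjacent multiple of a parameter $s$. Both privacy and
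accuracy must hold for every graph.

\subsection{Our Contributions}

We reprove the main theorem of \cite{RSWZ26}, which is Theorem~1.1 there and is
formalized in their Section~3.2. Write $\|L\|_{2\to\infty}$ for the largest
Euclidean norm of a row of $L$, and $\|R\|_{1\to2}$ for the largest Euclidean
norm of a column of $R$. Let
$\|M\|_{\gamma_2}=\min\{\|L\|_{2\to\infty}\|R\|_{1\to2}:LR=M\}$, and set
\[
  \kappa=\frac{\sqrt{\eps+\ln(1/\delta)}}{\eps}.
\]

\begin{theorem}[Linear queries about $\Dblur$; special case of Theorem~\ref{thm:main}]
\label{thm:intro}
Let $\eps>0$, $\delta\in(0,1]$, $s\in\N$, and $M\in\R^{k\times n}$. Some
$(\eps,\delta)$-\LNDP{} algorithm $\cA$ satisfies, on every $n$-node graph $G$,
\[
  \E\bigl\|\cA(G)-M\Dblur\bigr\|_\infty
  \le 4\kappa\,\|M\|_{\gamma_2}\sqrt{\Bigl(\frac1n+\frac1{s^2}\Bigr)\ln(2k)} .
\]
\end{theorem}

For $\eps\le1$ we have $\kappa\le\sqrt{5\ln(1.25/\delta)}/\eps$, so this is the
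bound of \cite{RSWZ26}. The same holds, up to a constant, whenever
$\eps=O(\ln(1.25/\delta))$.

\paragraph{The range of $\eps$}
The formal statement in \cite{RSWZ26} allows every $\eps>0$, but its proof
invokes a form of the Gaussian mechanism that assumes $\eps<1$.
Proposition~\ref{prop:large} shows that the stated bound is in fact false for
large $\eps$. Thus the $\eps$ under the square root in $\kappa$ is a necessary
correction and not a loss from our method.

\subsection{Our Techniques}

The proof in \cite{RSWZ26} treats blurring as a linear operator. It builds a
\emph{blur matrix} from the rounding probabilities and verifies that this matrix
maps $D_G$ to the blurry distribution. It then computes the total variation
distance between the roundings of consecutive degrees. Finally, it converts
$\ell_1$ bounds into $\ell_2$ bounds through an operator norm, once for the
rewired node and once for the others.

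We replace these steps with one observation. Deal $13$ cards onto $5$ piles. The
pile sizes are $3,3,3,2,2$, and this list is exactly the distribution of the
randomized rounding of $13/5$. So if each node deals out its edges in this way,
the blurry distribution is, up to scaling its values by $s$, the histogram of an
ordinary table with $ns$ rows. Rewiring a node changes at most the $s$ rows of
that node and one row of each other node. The squares of these counts sum to at
most $s^2+n$, which is where the factor $\sqrt{1/n+1/s^2}$ comes from.

Nothing else in the proof concerns graphs or rounding. Each node simply runs the
standard central-model mechanism on its own $s$ rows. The resulting algorithm is
that of \cite{RSWZ26}, up to scaling and the calibration of the noise. What we
simplify is its description and its analysis.

\subsection{Related Work}

The model, the blurry distribution, the theorem, and the idea of calibrating
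Gaussian noise to the $\ell_2$ sensitivity of all reports together are due to
\cite{RSWZ26}. We know of no other proof of the theorem. The same authors later
studied subgraph counts in this model by different methods \cite{RSWZ26b}.

Answering queries through a factorization is a standard technique
\cite{LMHMR15,NTZ16}. Like \cite{RSWZ26}, we use the approximate version of
Edmonds, Nikolov, and Ullman \cite{ENU20}. Balle and Wang \cite{BW18} showed that
the classical calibration of the Gaussian mechanism fails for large $\eps$.
Calibrations valid for all $\eps$ are known \cite{BS16,BW18}.

The arithmetic behind the piles is classical. Their sizes are the terms of
Hermite's identity $\sum_{u=0}^{s-1}\lfloor(d+u)/s\rfloor=d$. Averaging over
shifted roundings also underlies dithering \cite{Rob62} and averaged shifted
histograms \cite{Sco85}. Splitting a vertex into copies that share its edges is a
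familiar way to lower degrees; see \cite{FLPXZ26} for a use under edge privacy.
Our contribution is to notice that an even split yields exactly the blurry
distribution, and that this turns the privacy analysis into counting rows.

\subsection{Open Questions}

Remark~\ref{rem:blackbox} converts central-model algorithms for tables into
\LNDP{} algorithms. We have used it only with Gaussian noise. Does another choice
give better error for a natural graph statistic?

\subsection{Organization}

Section~\ref{sec:model} defines the model, and Section~\ref{sec:main} proves the
theorem. That proof uses two textbook facts about Gaussians, which we prove in
Appendix~\ref{app:gauss}. Section~\ref{sec:large} treats large $\eps$ and is not
needed for the theorem.

\section{Local Node Differential Privacy}
\label{sec:model}

All graphs are simple and undirected, with node set $[n]=\{1,\dots,n\}$. Node $i$
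has neighborhood $N_i^G$ and degree $d_i$. Two graphs are \emph{node neighbors}
if all the edges on which they differ touch one node, called the \emph{rewired}
node. For distributions $P$ and $Q$, we write $P\approx_{\eps,\delta}Q$ if every
event $E$ satisfies $P(E)\le e^\eps Q(E)+\delta$ and $Q(E)\le e^\eps P(E)+\delta$.

\begin{definition}[\LNDP{} \cite{RSWZ26}]
A noninteractive local algorithm draws a public random string $\rho$, collects a
report $\cR_{i,\rho}(N_i^G)$ from each node $i$, and postprocesses the reports.
The randomizers $\cR_{i,\rho}$ use independent coins. The algorithm is
\emph{$(\eps,\delta)$-\LNDP} if, for every $\rho$ and all node neighbors $G,G'$,
\[
  \bigl(\cR_{i,\rho}(N_i^G)\bigr)_{i\in[n]}
  \approx_{\eps,\delta}
  \bigl(\cR_{i,\rho}(N_i^{G'})\bigr)_{i\in[n]} .
\]
\end{definition}

Our algorithm uses no public randomness, and each report depends on the graph
only through the sender's degree.

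\section{Algorithmic Tool: Dealing Edges onto Piles}
\label{sec:main}

\subsection{The Blurry Degree Distribution Is a Histogram}

Fix $n,s\in\N$ and let $\nu=\lceil n/s\rceil+1$.

\begin{definition}[Blurry degree distributions \cite{RSWZ26}]
Pick a uniformly random node and write its degree as $qs+r$ with $0\le r<s$. Let
$J=q+1$ with probability $r/s$, and $J=q$ otherwise. The \emph{blurry degree
distribution} $\Dblur$ is the law of $sJ$. Its \emph{compressed} form $\Dcomp$ is
the law of $J$, viewed as a vector indexed by $\{0,\dots,\nu-1\}$.
\end{definition}

Deal $d$ identical cards onto $s$ piles, one at a time and in cyclic order, and
let $x_1(d),\dots,x_s(d)$ be the resulting pile sizes. The \emph{piles of node
$i$} are those for $d=d_i$.

\begin{lemma}[Properties of the piles]
\label{lem:piles}
\leavevmode
\begin{enumerate}
\item[(a)] $\Dcomp(j)$ is the fraction of all $ns$ piles that have size $j$.
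\item[(b)] If $h_i$ piles of node $i$ differ in size between two node-neighboring
graphs, then $\sum_i h_i^2\le s^2+n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Item (a).} After $qs+r$ cards, $r$ of the $s$ piles have size $q+1$ and the
rest have size $q$. So a random pile of a random node has size distributed as $J$.

\emph{Item (b).} The rewired node has only $s$ piles. Every other node gains or
loses at most one card, which changes at most one of its piles.
\end{proof}

\subsection{Answering Linear Queries about the Blurry Degree Distribution}

For a workload $W\in\R^{k\times\nu}$ and $\alpha\ge0$, the \emph{approximate
factorization norm} $\gamma_\alpha(W)$ is the minimum of
$\|L\|_{2\to\infty}\|R\|_{1\to2}$ over all $L,R$ such that every entry of $LR-W$
lies in $[-\alpha,\alpha]$.

\begin{theorem}[Linear queries about $\Dcomp$]
\label{thm:main}
Let $\eps>0$, $\delta\in(0,1]$, $\alpha\ge0$, and $W\in\R^{k\times\nu}$. When run
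with $L,R$ attaining $\gamma_\alpha(W)$, Algorithm~\ref{alg:deal} is
$(\eps,\delta)$-\LNDP, and its output $\cA(G)$ satisfies, on every graph $G$,
\[
  \E\bigl\|\cA(G)-W\Dcomp\bigr\|_\infty
  \le\alpha+4\kappa\,\gamma_\alpha(W)
  \sqrt{\Bigl(\frac1n+\frac1{s^2}\Bigr)\ln(2k)} .
\]
\end{theorem}

To obtain Theorem~\ref{thm:intro}, take $\alpha=0$ and let $W$ consist of the
columns of $M$ for degrees $0,s,\dots,(\nu-1)s$, with zero columns for degrees
above $n-1$. Then $W\Dcomp=M\Dblur$. Selecting columns and appending zero columns
cannot increase the factorization norm, so $\gamma_0(W)\le\|M\|_{\gamma_2}$.

\subsubsection{The Algorithm}

\begin{algo}
\label{alg:deal}
Given $L\in\R^{k\times m}$ and $R\in\R^{m\times\nu}$, let $v_0,\dots,v_{\nu-1}$
be the columns of $R$. Set $\Delta=2\|R\|_{1\to2}\sqrt{s^2+n}$ and
$\sigma=\sqrt2\,\kappa\Delta$.
\begin{enumerate}
\item Each node $i$ draws $Z_i\sim\cN(0,\sigma^2I_m)$ and sends
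$y_i=v_{x_1(d_i)}+\dots+v_{x_s(d_i)}+Z_i$.
\item The server returns $\frac1{ns}\,L\sum_i y_i$.
\end{enumerate}
\end{algo}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{(Privacy.)} Changing one pile replaces one summand of $y_i$, which moves
the mean of $y_i$ by at most $2\|R\|_{1\to2}$. By Lemma~\ref{lem:piles}(b),
rewiring a node therefore moves the mean of $(y_1,\dots,y_n)$ by a Euclidean
distance of at most $2\|R\|_{1\to2}(\sum_ih_i^2)^{1/2}\le\Delta$. The Gaussian
mechanism (Lemma~\ref{lem:gauss}) gives privacy.

\textbf{(Accuracy.)} By Lemma~\ref{lem:piles}(a), the $ns$ summands
$v_{x_u(d_i)}$ have average $R\Dcomp$. Hence
\begin{equation}
\label{eq:output}
  \cA(G)=LR\,\Dcomp+LZ,\qquad Z\sim\cN(0,\tau^2I_m),\qquad
  \tau=\frac{\sigma}{s\sqrt n}
      =2\sqrt2\,\kappa\,\|R\|_{1\to2}\sqrt{\frac1n+\frac1{s^2}} .
\end{equation}
Since $\Dcomp$ is a probability vector, $\|(LR-W)\Dcomp\|_\infty\le\alpha$. Each
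of the $k$ coordinates of $LZ$ is a centered Gaussian with standard deviation at
most $\tau\|L\|_{2\to\infty}$. So Lemma~\ref{lem:max} gives
$\E\|LZ\|_\infty\le\tau\|L\|_{2\to\infty}\sqrt{2\ln(2k)}$. Adding the two errors
proves the bound.
\end{proof}

The companion theorem of \cite{RSWZ26}, which releases $W\Dcomp$ with spherical
Gaussian noise, is the case $L=I_k$, $R=W$ of \eqref{eq:output}.

\begin{remark}[A general reduction]
\label{rem:blackbox}
Lemma~\ref{lem:piles} is not tied to Gaussian noise. Let $\mathcal M$ be any
$\lambda$-zCDP algorithm on $s$-row tables. This means that changing one row
changes its output by at most $a\lambda$ in R\'enyi divergence of order $a$, for
every $a>1$. Bun and Steinke \cite{BS16} show that changing $h$ rows then costs at
most $ah^2\lambda$. R\'enyi divergences add over independent reports. So if every
node runs $\mathcal M$ on its pile sizes, the reports together are
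$(s^2+n)\lambda$-zCDP with respect to node neighbors.
\end{remark}

\section{Error Necessary for Large \texorpdfstring{$\eps$}{epsilon}}
\label{sec:large}

Take $s=1$, so that $\Dcomp=D_G$, and consider the query $D_G(1)$, the fraction of
nodes of degree one. Its factorization norm is $1$. For $\delta=1/2$, the
statement in \cite{RSWZ26} would give error $O(1/\eps)$, while
Theorem~\ref{thm:main} gives $O(1/\sqrt\eps)$ for $\eps\ge1$. We show that the
latter is the right order. The proof adapts the \emph{splicing} argument of
\cite{RSWZ26}, which compares stars with regular graphs.

\begin{proposition}[Error for large $\eps$]
\label{prop:large}
Let $\eps\ge1$ and $\delta\le1/2$, and let $n\ge2048\eps$ be even. For every
$(\eps,\delta)$-\LNDP{} algorithm $\cA$, some $n$-node graph $G$ has
$\E|\cA(G)-D_G(1)|\ge1/(64\sqrt\eps)$.
\end{proposition}

\begin{proof}
For densities $p,q$, let
$H^2(p,q)=1-\int\sqrt{pq}=\frac12\int(\sqrt p-\sqrt q)^2$. Recall that $1-H^2$ is
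multiplicative over product distributions, so $H^2$ is subadditive, and that
$H^2\le\dtv\le\sqrt{2H^2}$.

\emph{Stars.} Fix $\rho$ and let
$w_i(j)=H^2\bigl(\cR_{i,\rho}(\varnothing),\cR_{i,\rho}(\{j\})\bigr)$. Let $P$
and $Q$ be the laws of all reports on the empty graph and on the spanning star
with center $j$. These graphs are node neighbors, so every event $E$ satisfies
$P(E)+Q(E^c)\ge e^{-\eps}(1-\delta)\ge e^{-2\eps}$. Therefore
\[
  e^{-2\eps}\le1-\dtv(P,Q)\le1-H^2(P,Q)\le\prod_{i\ne j}\bigl(1-w_i(j)\bigr),
\]
which gives $\sum_{i\ne j}w_i(j)\le2\eps$. Let $\pi$ be a uniformly random perfect
matching, with $\pi(i)$ the partner of $i$. Summing over $j$ yields
$\E_\pi\sum_iw_i(\pi(i))\le2\eps n/(n-1)\le4\eps$.

\emph{Matchings.} Let $\beta=1/(16\sqrt\eps)$. Form a graph by keeping each edge
of $\pi$ independently with probability $\theta_\pm=\frac12\pm\beta$. Given $\rho$
and $\pi$, the pairs of reports on different edges of $\pi$ are independent. For
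one edge $\{i,j\}$, let $p$ and $q$ be the densities of the pair when the edge is
absent and present. The pair then has density
$f_\pm=\frac12(p+q)\pm\beta(q-p)$, and
\[
  H^2(f_+,f_-)\le\frac12\int\frac{(f_+-f_-)^2}{f_++f_-}
  =2\beta^2\int\frac{(p-q)^2}{p+q}
  \le8\beta^2H^2(p,q)\le8\beta^2\bigl(w_i(j)+w_j(i)\bigr).
\]
Sum over the edges of $\pi$ and average over $\rho$ and $\pi$. The two laws of
$(\rho,\pi,\text{reports})$ have $H^2\le32\beta^2\eps=1/8$, so the two laws of
the output have $\dtv\le1/2$.

\emph{Estimation.} Every real $z$ satisfies $|z-\theta_+|+|z-\theta_-|\ge2\beta$.
Integrate this against the minimum of the two output laws, which has mass at
least $1/2$. For one of the two signs, we get
$\E|\cA(G)-\theta_\pm|\ge\beta/2$. Finally, $D_G(1)$ is an average of $n/2$
independent Bernoulli variables with mean $\theta_\pm$, so
$\E|D_G(1)-\theta_\pm|\le1/\sqrt{2n}\le\beta/4$. Thus the expected error is at
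least $\beta/4$ on the random graph, and hence on some fixed graph.
\end{proof}

\appendix
\section{Useful Probability Results}
\label{app:gauss}

Both facts below are standard, and the proof in \cite{RSWZ26} uses versions of
both.

\begin{lemma}[Gaussian mechanism]
\label{lem:gauss}
Let $\eps>0$ and $\delta\in(0,1]$. If $\|\mu-\mu'\|_2\le\Delta$ and
$\sigma=\sqrt2\,\kappa\Delta$, then
$\cN(\mu,\sigma^2I)\approx_{\eps,\delta}\cN(\mu',\sigma^2I)$.
\end{lemma}

\begin{proof}
Assume $\mu\ne\mu'$ and let $t=\|\mu-\mu'\|_2/\sigma$. Then
$\eps^2/(2t^2)\ge\eps+\ln(1/\delta)$, and in particular $t^2\le\eps/2$. Under the
first distribution, the log-likelihood ratio has law $\cN(t^2/2,t^2)$. It exceeds
$\eps$ with probability at most
\[
  \exp\Bigl(-\frac{(\eps-t^2/2)^2}{2t^2}\Bigr)
  \le\exp\Bigl(\frac\eps2-\frac{\eps^2}{2t^2}\Bigr)\le\delta .
\]
Outside this event, the first density is at most $e^\eps$ times the second. The
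other direction is symmetric.
\end{proof}

\begin{lemma}[Expected maximum of Gaussians]
\label{lem:max}
If $Y_1,\dots,Y_k$ are centered Gaussians with standard deviations at most $b$,
not necessarily independent, then $\E\max_a|Y_a|\le b\sqrt{2\ln(2k)}$.
\end{lemma}

\begin{proof}
Assume $b>0$. For $t>0$, Jensen's inequality gives
\[
  \exp\bigl(t\,\E\max_a|Y_a|\bigr)
  \le\sum_a\E\bigl[e^{tY_a}+e^{-tY_a}\bigr]\le2k\,e^{t^2b^2/2}.
\]
Take logarithms and set $t=\sqrt{2\ln(2k)}/b$.
\end{proof}

\end{document}
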